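\documentclass[11pt,a4paper,leqno]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bbH}{\mathbb H}
\newcommand{\cL}{\mathcal L}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Uniqueness for the $\varphi^4_2$ dynamics by comparison\\ with a shifted equilibrium field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bauerschmidt, Dagallier and Weber proved that, above the critical temperature, the $\varphi^4_2$ SPDE on the plane has a unique invariant measure and relaxes to it at the rate given by the log-Sobolev constant. We give a short proof, which needs neither a propagation speed estimate nor a bound on the density of the solution. On a torus, all solutions lie at time $1$ below one random smooth shift of an equilibrium field, and counting the possible shifts shows that this field has bounded relative entropy per unit volume. The log-Sobolev inequality and the comparison principle then give a rate of convergence that is uniform in the volume and in the initial condition.
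\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Fix $\lambda>0$ and $\mu\in\R$, and set $A=-\Delta+1$. The $\varphi^4_2$ dynamics is the limit as $\epsilon\to0$ of
\begin{equation}\label{e:SPDE}
 \partial_t\varphi=-A\varphi-\lambda\varphi^3-(\mu-3\lambda a_\epsilon)\varphi+\sqrt2\,\dot W^\epsilon,
 \qquad a_\epsilon=\frac1{2\pi}\log\frac1\epsilon,
\end{equation}
where $\dot W^\epsilon$ is space-time white noise mollified at scale $\epsilon$. On $\R^2$ its state space is the Besov--H\"older space $C^{-\alpha}(\rho)$, with $\alpha>0$ small and $\rho(x)=(1+|x|^2)^{-\sigma/2}$, $\sigma>0$. On the torus $\T_L=\R^2/(2L\Z)^2$ it is reversible for the $\varphi^4$ measure $\nu_L$. The susceptibility and the critical point are
\begin{equation}
 \chi(\lambda,\mu)=\sup_L\frac{\E_{\nu_L}[(\varphi,1)^2]}{|\T_L|},
 \qquad \mu_c(\lambda)=\inf\{\mu:\chi(\lambda,\mu)<\infty\}.
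\end{equation}
For $\mu>\mu_c(\lambda)$, a theorem of Bauerschmidt and Dagallier \cite{BD} provides $\gamma>0$ such that
\begin{equation}\label{e:LSI}
 \operatorname{Ent}_{\nu_L}(F^2)\le\frac2\gamma\,\E_{\nu_L}\big[\|\nabla F\|^2_{L^2(\T_L)}\big]
\end{equation}
for all large integers $L$ and all smooth bounded cylinder functions $F$. In what follows $\gamma$ is any constant with this property.

\begin{theorem}\label{thm:main}
Let $\lambda>0$ and $\mu>\mu_c(\lambda)$. The dynamics \eqref{e:SPDE} on $\R^2$ has exactly one invariant probability measure $\nu$ on $C^{-\alpha}(\rho)$, and $\nu$ is carried by $C^{-\alpha}(\rho)$ for all $\alpha,\sigma>0$. There is $C=C(\lambda,\mu,\gamma)$ such that, for all $\varphi_0\in C^{-\alpha}(\rho)$, $f\in C_c^\infty(\R^2)$ and $t\ge3$,
\begin{equation}\label{e:main}
 \Big|\E\big[e^{i(f,\varphi_t)}\big]-\E_\nu\big[e^{i(f,\varphi)}\big]\Big|\le C\|f\|_{L^1}\,e^{-\gamma t}.
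\end{equation}
\end{theorem}

This is the main theorem of Bauerschmidt, Dagallier and Weber \cite[Theorem~1.1]{BDW} in a slightly stronger form. Their bound is $(1+\|\varphi_0\|_{-\alpha,\rho}^4)e^{-\gamma t(1+o(1))}$, for $t$ large depending on $f$. We deduce the theorem from a pathwise statement, in which solutions are understood as in Section~\ref{sec:DPD}. Two solutions driven by the same noise differ by a continuous function.

\begin{theorem}\label{thm:sync}
Under the same assumptions, \eqref{e:SPDE} almost surely has exactly one solution $\varphi^*$ on $\R\times\R^2$. It is adapted and stationary in time. For $t\ge3$ there are random fields $D_t$ such that, almost surely, every solution $\varphi$ on $(0,\infty)\times\R^2$ satisfies
\begin{equation}\label{e:sync}
 |\varphi_t-\varphi^*_t|\le D_t,\qquad\text{and}\qquad\sup_x\E[D_t(x)]\le Ce^{-\gamma t}.
\end{equation}
\end{theorem}

The proof in \cite{BDW} follows Holley and Stroock \cite{HS}. It bounds the relative entropy of the torus solution at time $1$ by a time-shifted Girsanov transform, and then applies \eqref{e:LSI} and Pinsker's inequality. The resulting bound grows with $L$. The size of the torus must therefore be tied to $t$, and the plane compared with the torus by a propagation speed estimate. That estimate takes a Feynman--Kac representation, a second Girsanov transform, and bounds on diffusions with H\"older drift. Peroni and Weber \cite{PW} have carried the same scheme to three dimensions. They bound the entropy by a log-Harnack inequality and obtain a rate $(1+t)^pe^{-\gamma t}$ uniformly in the initial condition, again through a propagation speed estimate. The contraction argument of Duch, Hairer, Yi and Zhao \cite{DHYZ} needs no log-Sobolev inequality, but is restricted to small coupling.

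Our proof rests on three observations.
\begin{enumerate}
\item[(1)] The dynamics preserves order. It is therefore enough to bound the entropy of some field that lies \emph{above} the solution, and we are free to choose this field.
\item[(2)] At time $1$, all solutions on the torus lie below $\psi+h$, where $\psi$ has law $\nu_L$ and $h$ is a sum of unit bumps with random integer heights. For fixed heights the density of $\psi+h$ is explicit, and specifying the heights costs $O(1)$ entropy per bump.
\item[(3)] If \eqref{e:LSI} is applied to the spatial average of the field, only the entropy \emph{per unit volume} enters. The upper envelope of all solutions is translation invariant in law, so its mean at each point is $O(e^{-\gamma t})$ uniformly in $L$. We can then let $L\to\infty$ at fixed $t$, for which compactness suffices.
\end{enumerate}
Apart from textbook material, we use three published results, all of which are also inputs of \cite{BDW}: the construction of the dynamics \cite{DPD,MW}, the identification of its Dirichlet form on the torus \cite{RZZ}, and \eqref{e:LSI}. No lemma of \cite{BDW} is used, and the a priori bound and comparison principle that we need are proved in Appendix~\ref{app:det}.

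Several of the ideas are borrowed. Reducing the ergodicity of an attractive spin system to the magnetisation of its maximal solution is classical \cite{H85,AH}. So is the use of entropy per unit volume \cite{H71}; see \cite{HeL} for recent results on lattice diffusions. Gess and Tsatsoulis \cite{GT} combined order preservation with coming down from infinity to prove synchronisation for \eqref{e:SPDE} on a fixed torus, and \cite{DHYZ} contains an infinite volume version at small coupling. Our a priori bound is a crude form of the local bounds of Moinat and Weber \cite{MoW}. We prove it by the rescaling method of Pol\'a\v cik, Quittner and Souplet \cite{PQS}; a closely related scaling argument for singular SPDEs is due to Chevyrev and Gubinelli \cite{CG}. The comparison principle uses the exponential transform of Hairer and Labb\'e \cite{HL}. The infinite volume limit is taken by compactness and uniqueness, as in \cite{MW}, with the periodic dynamics started after one unit of time, as in \cite{PW}. What appears to be new is step~(2), which lets these ideas work together for a distribution-valued field.

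The argument is specific to scalar fields, through (1), and it uses the absolute continuity of $\nu_L$ with respect to the free field in (2). It does not recover the three-dimensional results of \cite{DHYZ,PW}.

\section{Preliminaries on the SPDE}

This section fixes notation and collects the tools. Throughout, $L\in\{4,5,\dots\}\cup\{\infty\}$, and the index $L=\infty$, which refers to the plane, is usually omitted. Fields on $\T_L$ are viewed as periodic fields on $\R^2$. We write $B_r(x)$ for balls, $B_r=B_r(0)$ and $\jb x=(1+|x|^2)^{1/2}$. Constants implicit in $\lesssim$ never depend on $L$.

\subsection{Local norms}

Fix $\Psi\in C_c^\infty(B_1)$ with integral $1$ and let $\Psi_R=R^{-2}\Psi(\cdot/R)$. For $\alpha>0$, the space $C^{-\alpha}(\rho)$ is the closure of $C_c^\infty$ in the norm
\[
 \|\xi\|_{-\alpha,\rho}=\sup_{R\le1}R^\alpha\|\rho\,(\Psi_R*\xi)\|_\infty .
\]
For $\rho=1$ we write $\|\xi\|_{-\alpha}$. Fix also $\zeta\in C_c^\infty(B_3)$ equal to $1$ on $B_2$. The seminorms $[\xi]_{-\alpha,x}=\|\zeta(\cdot-x)\xi\|_{-\alpha}$ define $C^{-\alpha}_\loc$, and we abbreviate $[\xi]_x=[\xi]_{-1/2,x}$.

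We use the following standard estimates; see \cite[Chapter~2]{BCD}, and \cite{MW} for weighted versions. For $\alpha\in(0,1)$, $r\le1$, $g$ supported in $B_1(x)$, and $t$ in a bounded interval,
\begin{gather}
 \|u\xi\|_{-\alpha}\lesssim\|u\|_{C^1}\|\xi\|_{-\alpha},\qquad
 |(\xi,g)|\lesssim[\xi]_x\|g\|_{C^1},\qquad
 \|\xi(x+r\,\cdot)\|_{-\alpha}\le r^{-\alpha}\|\xi\|_{-\alpha},\label{e:mult}\\
 |\nabla^je^{t\Delta}\xi(x)|\lesssim t^{-1/4-j/2}\sup_ye^{-|x-y|}[\xi]_y,\qquad 0\le j\le 3.\label{e:heat}
\end{gather}
Integrating \eqref{e:heat} gives the Schauder estimate. If $[g_s]_y\le K\jb y^p$ for $s\in[a,b]$, then
\begin{equation}\label{e:Schauder}
 G_t=\int_a^te^{(t-s)\Delta}g_s\,ds\qquad\text{satisfies}\qquad|G_t(x)|+|\nabla G_t(x)|\lesssim K\jb x^p .
\end{equation}
By interpolation, $G$ and $\nabla G$ are also H\"older continuous on each compact subset of $[a,b]\times\R^2$, with constants $O(K)$.

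\subsection{Gaussian estimates}

Let $\dot W$ be white noise on $\R\times\R^2$, and let $p^L_t$ be the heat kernel of $\T_L$. The stationary Ornstein--Uhlenbeck processes are
\[
 X^L_t(x)=\sqrt2\int_{-\infty}^t\int_{[-L,L)^2}e^{-(t-s)}p^L_{t-s}(x-y)\,W(ds,dy).
\]
For every random field $\varphi$ below, $\wick{\varphi^k}$ is the limit in probability of $H_k(\eta_\epsilon*\varphi,a_\epsilon)$. Here $\eta_\epsilon$ is a spatial mollifier and $H_k(\cdot,a)$ is the Hermite polynomial with variance $a$. The binomial identity for $H_k$ and \eqref{e:mult} give, for any $u\in C^1$, random or not,
\begin{equation}\label{e:binomial}
 \wick{(\varphi+u)^k}=\sum_{j=0}^k\binom kj\wick{\varphi^j}\,u^{k-j}.
\end{equation}
The next proposition is routine, and its proof is recalled in Appendix~\ref{app:Gauss}.

\begin{proposition}\label{prop:Gauss}
Let $k\le3$, $\alpha\in(0,1)$ and $p<\infty$. The processes $\wick{(X^L)^k}$ belong to $C(\R,C^{-\alpha}_\loc)$, and for each $L$ their joint law is invariant under space-time translations. Moreover,
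\[
 \sup_L\E\Big[\sup_{t\in[0,1]}[\wick{(X^L_t)^k}]_{-\alpha,0}^p\Big]<\infty,
\]
and $\wick{(X^L)^k}\to\wick{X^k}$ in probability in $C(\R,C^{-\alpha}_\loc)$ as $L\to\infty$.
\end{proposition}

We fix a sequence $\cL$ of integers tending to infinity along which this convergence holds almost surely for $\alpha=1/2$. The moment bound and the Borel--Cantelli lemma over $x\in\Z^2$ show that, almost surely,
\begin{equation}\label{e:growth}
 \sup_{|t|\le T}\,[\wick{X_t^k}]_{-\alpha,x}=O(\jb x^\kappa)\qquad\text{for all }T,\alpha,\kappa>0 .
\end{equation}

\subsection{Da Prato--Debussche decomposition}\label{sec:DPD}

Substituting $\varphi=X^L+v$ in \eqref{e:SPDE} leads to the remainder equation
\begin{equation}\label{e:R}
 (\partial_t-\Delta)v=-\lambda v^3+\xi_2v^2+\xi_1v+\xi_0,
\end{equation}
with coefficients $\xi=\xi^L$ given by
\begin{equation}\label{e:xi}
 \xi_2^L=-3\lambda X^L,\qquad\xi^L_1=-3\lambda\wick{(X^L)^2}-1-\mu,\qquad\xi_0^L=-\lambda\wick{(X^L)^3}-\mu X^L .
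\end{equation}
We say that $v$ \emph{solves} \eqref{e:R} on a space-time cylinder if $v$ and $\nabla v$ are continuous there and \eqref{e:R} holds in the sense of distributions in the interior. A \emph{solution on a time interval} $I$ is a solution on $I\times\R^2$, with coefficients $\xi^\infty$ unless stated otherwise, and we then also call $X+v$ a solution of \eqref{e:SPDE}. No growth condition is imposed. A \emph{periodic solution} is $2L$-periodic and has coefficients $\xi^L$.

The dynamics started at time $s$ from $\varphi_s=X^L_s+v_s$ is constructed pathwise in \cite{DPD,MW}, on the torus and on the plane. It is $\varphi=Z+y$, where $Z_t=X^L_t+e^{-(t-s)A}v_s$, and $y$ is the mild solution with $y_s=0$ of \eqref{e:R}--\eqref{e:xi} with $Z$ in place of $X^L$. By \eqref{e:binomial} and the Schauder estimate, it has the following property.
\begin{enumerate}
\item[(P)] The function $v=\varphi-X^L$ is a solution on $(s,\infty)$, periodic if $L<\infty$. If $v_s\in C^1$, with $v_s$ and $\nabla v_s$ polynomially bounded, then $v$ is a solution on $[s,\infty)$.
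\end{enumerate}
In particular, a periodic solution on $[s,\infty)$ starts from every $v_s\in C^1(\T_L)$. About the dynamics on the plane, whose existence is presupposed by Theorem~\ref{thm:main}, we use only (P).

\subsection{Compactness, comparison and a local bound}

The next three lemmas are deterministic and are proved in Appendix~\ref{app:det}. In them, the coefficients are arbitrary piecewise continuous functions of time with values in $C^{-1/2}_\loc$.

\begin{lemma}[Compactness]\label{lem:compact}
Let $I$ be an interval that is open on the left. Let $v^n$ solve \eqref{e:R} with coefficients $\xi^n$, on cylinders that eventually contain each compact subset of $I\times\R^2$. Assume that $\xi^n\to\xi$ in $C^{-1/2}_\loc$, locally uniformly on $I$, and that $v^n$ and $\nabla v^n$ are locally bounded uniformly in $n$. Then a subsequence converges locally uniformly, together with its gradient, to a solution on $I$ with coefficients $\xi$.
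\end{lemma}

\begin{lemma}[Comparison]\label{lem:compare}
Let $v,v'$ be solutions on $[a,b]$ with the same coefficients. Assume that $[\xi_k(t)]_x$, $v$, $v'$, $\nabla v$ and $\nabla v'$ are $O(\jb x^{1/4})$ uniformly on $[a,b]$. If $v_a\le v_a'$, then $v_t\le v'_t$ for all $t\in[a,b]$.
\end{lemma}

\begin{lemma}[Local bound]\label{lem:local}
There is $C_0=C_0(\lambda)>0$ with the following property. If $v$ solves \eqref{e:R} on $[-1,0]\times\overline{B_1}$, and $\|\xi_k(t)\|_{-1/2}\le N$ for all $k,t$ and some $N\ge1$, then $|v_0(0)|+|\nabla v_0(0)|^{1/2}\le C_0N^2$.
\end{lemma}

The growth condition of Lemma~\ref{lem:compare} is automatic for periodic solutions. We apply Lemma~\ref{lem:local} around each point of $B_1(x)$, with coefficients $\zeta(\cdot-x)\xi^L_k$. Every solution on $[t-1,t]\times B_2(x)$ with coefficients $\xi^L$ then satisfies
\begin{equation}\label{e:local}
 \sup_{B_1(x)}\big(|v_t|+|\nabla v_t|^{1/2}\big)\le C_0N^L_t(x)^2,
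 \qquad N^L_t(x)=1+\max_k\sup_{s\in[t-1,t]}[\xi^L_k(s)]_x .
\end{equation}
By Proposition~\ref{prop:Gauss},
\begin{equation}\label{e:moments}
 \sup_{L,t,x}\E\big[N^L_t(x)^p\big]<\infty\qquad\text{for all }p<\infty .
\end{equation}

\subsection{Log-Sobolev inequality}

Let $L<\infty$, and let $\nu_L^0$ be the centred Gaussian measure on $\T_L$ with covariance $A^{-1}$. The $\varphi^4$ measure is
\begin{equation}\label{e:nuL}
 \nu_L(d\varphi)\propto e^{-V(\varphi)}\nu_L^0(d\varphi),\qquad
 V(\varphi)=\tfrac\lambda4(\wick{\varphi^4},1)+\tfrac\mu2(\wick{\varphi^2},1).
\end{equation}
Write $T^L_t$ for the transition semigroup of the torus dynamics and $\bbH$ for relative entropy. We quote two results.

\begin{theorem}[\cite{DPD} and {\cite[Section~3]{RZZ}}]\label{thm:Dirichlet}
The measure $\nu_L$ is invariant for $T^L_t$. On $L^2(\nu_L)$, this semigroup is the one associated with the closure of the form $\E_{\nu_L}[\|\nabla F\|^2_{L^2(\T_L)}]$ on cylinder functions.
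\end{theorem}

\begin{theorem}[{\cite[Theorem~1.1(i)]{BD}}]\label{thm:BD}
If $\mu>\mu_c(\lambda)$, there is $\gamma>0$ such that \eqref{e:LSI} holds for all large $L$.
\end{theorem}

In \cite{BD} the inequality is stated for lattice approximations, with a constant that depends only on $\lambda$, $\mu$ and an upper bound on the susceptibility. At fixed $L$ these approximations converge to $\nu_L$ together with their second moments \cite{GRS,BFS}, so the inequality passes to the limit on cylinder functions. The counterterm of \cite{BD} differs from ours by a mass shift that converges as $L\to\infty$. This is harmless because their bound is monotone in the mass; see \cite[Section~1.3]{PW}.

We use \eqref{e:LSI} only through the following consequence.

\begin{corollary}\label{cor:LSI}
If \eqref{e:LSI} holds and $\bbH(m|\nu_L)<\infty$, then $(\varphi,1)$ is integrable under $mT^L_t$, and
\begin{equation}\label{e:magnet}
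 \frac{\E_{mT^L_t}[(\varphi,1)]}{|\T_L|}\le e^{-\gamma t}\sqrt{\frac{2\,\bbH(m|\nu_L)}{\gamma\,|\T_L|}} .
\end{equation}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:Dirichlet} and \cite[Theorem~5.2.1]{BGL}, $\bbH(mT^L_t|\nu_L)\le e^{-2\gamma t}\bbH(m|\nu_L)$. The function $(\varphi,1)$ is centred under $\nu_L$, and its gradient has squared norm $|\T_L|$. Herbst's argument \cite[Proposition~5.4.1]{BGL} therefore gives $\log\E_{\nu_L}[e^{a(\varphi,1)}]\le a^2|\T_L|/2\gamma$ for $a\in\R$. As in \cite{BG}, the entropy inequality now gives integrability and, for $a>0$,
\[
 a\,\E_{mT^L_t}[(\varphi,1)]\le e^{-2\gamma t}\,\bbH(m|\nu_L)+\frac{a^2|\T_L|}{2\gamma}.
\]
Optimising over $a$ yields \eqref{e:magnet}.
\end{proof}

\section{Main argument}

We state the two remaining ingredients and deduce the main theorems from them. Both hold for all $\lambda>0$ and $\mu\in\R$. They are proved in Sections~\ref{sec:entropy} and~\ref{sec:limit}.

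\begin{theorem}[Dominating field]\label{thm:dominate}
Let $L<\infty$. On an extension of the probability space there is a random function $\hat v\in C^1(\T_L)$ with the following properties.
\begin{enumerate}
\item[(i)] Almost surely, every periodic solution $v$ on $[0,1]$ satisfies $v_1\le\hat v$.
\item[(ii)] The field $X^L_1+\hat v$ is independent of the noise after time $1$, and its law $m$ satisfies $\bbH(m|\nu_L)\le C(\lambda,\mu)\,|\T_L|$.
\end{enumerate}
\end{theorem}

\begin{proposition}[Periodic approximation]\label{prop:approx}
Almost surely, for every $s$ and every solution $v$ on $[s-1,\infty)$, there are periodic solutions $v^L$ on $[s,\infty)$ that converge pointwise to $v$ as $L\to\infty$ in $\cL$.
\end{proposition}

For $L<\infty$ and $K\in\Z$, let $(v^{L,K}_{s,t})_{t\ge s}$ be the periodic solution equal to the constant $K$ at time $s$. By Lemma~\ref{lem:compare} it increases with $K$, and every periodic solution $v$ on $[s,\infty)$ satisfies
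\begin{equation}\label{e:sandwich}
 v^{L,-}_{s,t}\le v_t\le v^{L,+}_{s,t},\qquad\text{where}\quad v^{L,\pm}_{s,t}=\lim_{K\to\pm\infty}v^{L,K}_{s,t}.
\end{equation}

\begin{corollary}\label{cor:torus}
If \eqref{e:LSI} holds on $\T_L$, then for all $x$ and all $t\ge s+1$,
\[
 \E\big[v^{L,+}_{s,t}(x)-v^{L,-}_{s,t}(x)\big]\le C(\lambda,\mu,\gamma)\,e^{-\gamma(t-s)}.
\]
\end{corollary}

\begin{proof}
By stationarity we may take $s=0$. The variable $v^{L,+}_{0,t}(x)$ is integrable by \eqref{e:local}--\eqref{e:moments}, and its law does not depend on $x$. Let $(\hat v_t)_{t\ge1}$ be the periodic solution started from $\hat v$ at time $1$. Theorem~\ref{thm:dominate}(i) and Lemma~\ref{lem:compare} give $v^{L,K}_{0,t}\le\hat v_t$ for every $K$, so $v^{L,+}_{0,t}\le\hat v_t$. By Theorem~\ref{thm:dominate}(ii), $X^L_t+\hat v_t$ has law $mT^L_{t-1}$. Since $X^L_t$ is centred, \eqref{e:magnet} yields
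\[
 \E\big[v^{L,+}_{0,t}(x)\big]=\frac{\E[(v^{L,+}_{0,t},1)]}{|\T_L|}
 \le\frac{\E[(X^L_t+\hat v_t,1)]}{|\T_L|}
 \le e^{-\gamma(t-1)}\sqrt{2C(\lambda,\mu)/\gamma}.
\]
The symmetry $W\mapsto-W$ shows that $-v^{L,-}_{0,t}$ has the same law as $v^{L,+}_{0,t}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sync}]
For $s\in\Z$ and $t\ge s+1$, set
\[
 D_{s,t}(x)=\liminf_{\cL\ni L\to\infty}\big(v^{L,+}_{s,t}(x)-v^{L,-}_{s,t}(x)\big).
\]
Corollary~\ref{cor:torus} and Fatou's lemma give $\E[D_{s,t}(x)]\lesssim e^{-\gamma(t-s)}$. By Proposition~\ref{prop:approx} and \eqref{e:sandwich}, almost surely
\begin{equation}\label{e:diam}
 |v_t-v'_t|\le D_{s,t}\qquad\text{for all solutions $v,v'$ on $[s-1,\infty)$.}
\end{equation}
Almost surely, $\inf_sD_{s,t}(x)=0$ for all rational $(t,x)$. Hence there is at most one solution on $\R$.

To construct one, consider the periodic solutions $v^{L,0}_{-L,\,\cdot}$ with $L\in\cL$. Their coefficients converge, so by \eqref{e:local} they and their gradients are locally bounded, uniformly in large $L$. By Lemma~\ref{lem:compact}, each subsequence has a further subsequence converging to a solution on $\R$. Thus a unique solution $v^*$ on $\R$ exists, and it is the limit of the whole sequence. In particular, $v^*_t$ is a measurable function of the noise up to time $t$. By uniqueness, shifting the noise in time shifts $v^*$, so $\varphi^*=X+v^*$ is stationary. Finally, \eqref{e:diam} gives \eqref{e:sync} with $D_t=D_{2,t}$.
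\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{e:growth} and \eqref{e:local}, $v_0^*$ and $\nabla v^*_0$ grow more slowly than any power of $\jb x$, and $\|\varphi^*_0\|_{-\alpha,\rho}<\infty$ for all $\alpha,\sigma>0$. Using this for smaller values of $\alpha$ and $\sigma$, then truncating and mollifying, we see that $\varphi_0^*$ lies in each space $C^{-\alpha}(\rho)$. Let $\nu$ be its law.

The field $\varphi^*_0$ is independent of the noise after time $0$. Start the dynamics from it. By (P), the resulting remainder continues $(v^*_t)_{t\le0}$ to a solution on $\R$, which must be $v^*$. The dynamics at time $t$ is therefore $\varphi^*_t$, which has law $\nu$. Hence $\nu$ is invariant.

For an arbitrary initial condition, (P) and \eqref{e:sync} give
\[
 \Big|\E\big[e^{i(f,\varphi_t)}\big]-\E\big[e^{i(f,\varphi^*_t)}\big]\Big|
 \le\int|f(x)|\,\E[D_t(x)]\,dx\le C\|f\|_{L^1}e^{-\gamma t},
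\]
which is \eqref{e:main}. If $\tilde\nu$ is invariant, integrate \eqref{e:main} over $\varphi_0\sim\tilde\nu$ and let $t\to\infty$. Then $\tilde\nu$ and $\nu$ have the same characteristic functional, so they are equal.
\end{proof}

\section{Relative entropy of a random shift}\label{sec:entropy}

In this section $L<\infty$. Let $h\in C^\infty(\T_L)$ be deterministic. The Cameron--Martin formula for $\nu^0_L$, applied to the function $Fe^{-V}$, gives
\begin{equation}\label{e:CM}
 \E_{\nu_L}\big[F(\varphi+h)\,e^{-S(\varphi,h)}\big]=\E_{\nu_L}[F]
\end{equation}
for measurable $F\ge0$, where
\begin{equation}\label{e:S}
\begin{aligned}
 S(\varphi,h)&=(\varphi+\tfrac12h,Ah)+V(\varphi+h)-V(\varphi)\\
 &=\big(\varphi+\tfrac12h,(A+\mu)h\big)+\frac\lambda4\sum_{k=0}^3\binom4k\big(\wick{\varphi^k},h^{4-k}\big).
\end{aligned}
\end{equation}
A union bound extends this to shifts that depend on the field in an arbitrary way, provided that they take countably many values.

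\begin{lemma}\label{lem:shift}
Let $(h_j)_{j\in J}$ be a countable family in $C^\infty(\T_L)$, and let $\pi$ be a strictly positive probability on $J$. Let $\psi$ have law $\nu_L$, and let $n$ be any $J$-valued random variable on the same space. If $R=S(\psi,h_n)-\log\pi(n)$ is integrable, then the law $m$ of $\psi+h_n$ satisfies $\bbH(m|\nu_L)\le\E[R]$.
\end{lemma}

\begin{proof}
Let $g$ be bounded and measurable. Dropping the indicator and using \eqref{e:CM},
\[
 \E\big[e^{g(\psi+h_n)-R}\big]=\sum_{j\in J}\pi(j)\,\E\big[\mathbf 1_{n=j}\,e^{g(\psi+h_j)-S(\psi,h_j)}\big]\le\E_{\nu_L}[e^g].
\]
By Jensen's inequality, $\E_m[g]-\log\E_{\nu_L}[e^g]\le\E[R]$. The supremum of the left-hand side over $g$ is $\bbH(m|\nu_L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dominate}]
Start the torus dynamics at time $-1$ from a sample of $\nu_L$ independent of the noise, and write it as $X^L+u$. Then $u$ is a periodic solution on $[0,1]$, and $\psi=X^L_1+u_1$ has law $\nu_L$.

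Fix $0\le\theta\in C_c^\infty(B_1)$ whose translates $\theta_z=\theta(\cdot-z)$, $z\in\Z^2$, sum to $1$. Let $J$ be the set of $2L$-periodic families of positive integers indexed by $\Z^2$, and let $\Lambda=\Z^2\cap[-L,L)^2$. For $j\in J$ put
\[
 h_j=\sum_{z\in\Z^2}j_z\theta_z,\qquad\pi(j)=\prod_{z\in\Lambda}2^{-j_z}.
\]
Then $\pi$ is a probability on $J$. With $N^L_1$ as in \eqref{e:local}, define
\[
 n_z=\big\lceil2C_0N^L_1(z)^2\big\rceil,\qquad\hat v=u_1+h_n .
\]
If $v$ is a periodic solution on $[0,1]$, then \eqref{e:local}, applied to both $v$ and $u$, gives $v_1-u_1\le n_z$ on $B_1(z)$. Multiplying by $\theta_z$ and summing over $z$ proves (i).

The field $X^L_1+\hat v=\psi+h_n$ depends only on the initial sample and on the noise up to time $1$. To bound its entropy, expand $\wick{\psi^k}$ in \eqref{e:S} by \eqref{e:binomial} and insert the partition of unity. Each $z\in\Lambda$ contributes a bounded number of terms of the form
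\[
 \big(\wick{(X^L_1)^i},\ \theta_z\,P(u_1,h_n,\Delta h_n)\big),\qquad0\le i\le3,
\]
where $P$ is a polynomial that depends only on $\lambda$ and $\mu$. Let $M_z$ be the maximum of $N^L_1(z')$ over $z'\in\Z^2$ with $|z'-z|\le2$. On $B_1(z)$, the function $h_n$ and its first three derivatives are $O(M_z^2)$, while $u_1$ and $\nabla u_1$ are $O(M_z^4)$ by \eqref{e:local}. Also $[\wick{(X^L_1)^i}]_z\lesssim M_z$ by \eqref{e:xi}. By \eqref{e:mult}, each term is therefore $O(M_z^q)$ for an absolute constant $q\ge2$. Since $-\log\pi(n)=\log2\,\sum_{z\in\Lambda}n_z$, we obtain
\[
 |S(\psi,h_n)|-\log\pi(n)\lesssim\sum_{z\in\Lambda}M_z^q .
\]
By \eqref{e:moments}, the right-hand side has expectation $O(|\Lambda|)=O(|\T_L|)$. Lemma~\ref{lem:shift} now gives (ii).
\end{proof}

\section{Infinite volume limit}\label{sec:limit}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
We work on the event where \eqref{e:growth} holds and $\xi^L\to\xi^\infty$ along $\cL$. Let $v^L$ be the periodic solution on $[s,\infty)$ whose initial value equals $\zeta(4\,\cdot/L)\,v_s$ on $[-L,L)^2$. This value agrees with $v_s$ on $B_{L/2}$. On that ball, extend $v^L$ to the times $[s-1,s]$ by setting it equal to $v$.

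The extension solves \eqref{e:R} on $[s-1,\infty)\times B_{L/2}$, with coefficients $\xi^\infty$ before time $s$ and $\xi^L$ afterwards. These coefficients converge to $\xi^\infty$. The functions $v^L$ and $\nabla v^L$ are locally bounded uniformly in large $L\in\cL$: before time $s$ they do not depend on $L$, and afterwards Lemma~\ref{lem:local} applies as in \eqref{e:local}.

By Lemma~\ref{lem:compact}, every subsequence has a further subsequence converging to a solution $v'$ on $[s-1,\infty)$ that equals $v$ up to time $s$. By \eqref{e:growth} and \eqref{e:local}, both $v$ and $v'$ satisfy the growth condition of Lemma~\ref{lem:compare} on every interval $[s,T]$. That lemma, used in both directions, gives $v'=v$. Hence the whole sequence converges to $v$.
\end{proof}

\appendix

\section{Proof of the deterministic lemmas}\label{app:det}

\begin{proof}[Proof of Lemma~\ref{lem:compact}]
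Let $\omega$ be a smooth cut-off with compact support in $I\times\R^2$. It need not vanish at the right endpoint of $I$, if $I$ contains that point. For large $n$,
\[
 (\partial_t-\Delta)(\omega v^n)=\omega\,(\partial_t-\Delta)v^n+v^n(\partial_t-\Delta)\omega-2\nabla\omega\cdot\nabla v^n .
\]
By \eqref{e:R} and \eqref{e:mult}, the right-hand side is bounded in $\|\cdot\|_{-1/2}$, uniformly in $t$ and $n$. The function $\omega v^n$ is bounded and vanishes at early times, so it is given by Duhamel's formula \eqref{e:Schauder}. Hence $v^n$ and $\nabla v^n$ are locally H\"older continuous, uniformly in $n$. The Arzel\`a--Ascoli theorem provides a convergent subsequence, and the products in \eqref{e:R} pass to the limit by \eqref{e:mult}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
The difference $w=v'-v$ solves $(\partial_t-\Delta)w=Uw$, where
\[
 U=-\lambda(v^2+vv'+v'^2)+\xi_2(v+v')+\xi_1,\qquad[U_t]_x=O(\jb x^{1/2}).
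\]
Let $Y_t=\int_a^te^{(t-s)\Delta}U_s\,ds$. By \eqref{e:Schauder}, $|Y|+|\nabla Y|\le K\jb x^{1/2}$ for some $K$. The function $u=e^{-Y}w$ satisfies
\begin{equation}\label{e:transformed}
 \mathcal Pu:=\partial_tu-\Delta u-2\nabla Y\cdot\nabla u-|\nabla Y|^2u=0 .
\end{equation}
To justify this, mollify $w$ and $Y$ in space and apply the chain rule. The error term is $e^{-Y_\epsilon}\big((Uw)_\epsilon-U_\epsilon w_\epsilon\big)$, which tends to $0$ in $C^{-3/4}_\loc$ by \eqref{e:mult}. By the previous proof and \eqref{e:Schauder}, the functions $w,\nabla w,Y,\nabla Y$ are locally H\"older continuous on $(a,b)\times\R^2$. So $(\partial_t-\Delta)u$ is too, and $u$ is a classical solution of \eqref{e:transformed} there.

Set $\Phi=\exp(\beta_t\jb x+Mt)$ with $\beta_t=1+2K^2(t-a)$. Since $|\nabla\jb x|\le1$ and $\Delta\jb x\le2$,
\[
 \frac{\mathcal P\Phi}{\Phi}\ge2K^2\jb x+M-2\beta_t-2\beta_t^2-2|\nabla Y|^2\ge M-2\beta_b-2\beta_b^2,
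\]
which is positive for large $M$. Let $\delta>0$. The function $u+\delta\Phi$ is positive at time $a$. It is also positive for large $|x|$, uniformly in time, because $|u|\le\exp(O(\jb x^{1/2}))$. If it had a zero before time $b$, then at an earliest zero we would have $\mathcal P(u+\delta\Phi)\le0$, which is impossible. Letting $\delta\to0$ gives $u\ge0$ on $[a,b)$, and on $[a,b]$ by continuity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Write $Q_R=[-R^2,0]\times\overline{B_R}$. On $Q_1$ define
\[
 M=|v|+|\nabla v|^{1/2},\qquad d(t,x)=1-\max(|t|^{1/2},|x|),\qquad\Theta=\max_{Q_1}\,(d\cdot M).
\]
Since $d(0,0)=1$, it suffices to prove $\Theta\le C_0N^2$. If no such $C_0$ exists, there is a sequence of solutions along which $\Theta/N^2\to\infty$. We suppress its index.

Let the maximum be attained at $(t_0,x_0)$, and set
\[
 r=\frac1{M(t_0,x_0)}=\frac{d(t_0,x_0)}\Theta\le\frac1\Theta,\qquad u(s,y)=r\,v(t_0+r^2s,x_0+ry).
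\]
For $(s,y)\in Q_{\Theta/2}$ we have $d(t_0+r^2s,x_0+ry)\ge d(t_0,x_0)/2$, so $M\le2/r$ at that point. Therefore
\begin{equation}\label{e:normalised}
 |u|+|\nabla u|^{1/2}\le2\ \text{ on }Q_{\Theta/2},\qquad|u(0,0)|+|\nabla u(0,0)|^{1/2}=1 .
\end{equation}
The function $u$ solves \eqref{e:R} with coefficients $r^{3-k}\xi_k(t_0+r^2s,x_0+r\,\cdot)$, $k=0,1,2$. By \eqref{e:mult}, their norms $\|\cdot\|_{-1/2}$ are at most $r^{1/2}N\le N/\sqrt\Theta$, which tends to $0$.

As $\Theta\to\infty$, Lemma~\ref{lem:compact} yields a limit $u$ that solves $(\partial_s-\Delta)u=-\lambda u^3$ on $(-\infty,0]\times\R^2$ and satisfies \eqref{e:normalised} there. The spatially constant functions $\pm(\frac14+2\lambda(s+T))^{-1/2}$ solve the same equation and equal $\pm2$ at time $-T$. By Lemma~\ref{lem:compare}, $u$ lies between them on $[-T,0]$. Letting $T\to\infty$ gives $u\equiv0$, which contradicts \eqref{e:normalised}.
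\end{proof}

\section{Proof of the Gaussian estimates}\label{app:Gauss}

\begin{proof}[Proof of Proposition~\ref{prop:Gauss}]
We follow the usual Wiener chaos argument, as in \cite[Section~5]{MW}. The field $X^L$ is stationary, with covariance $G^L(t,x)=\int_{|t|}^\infty e^{-s}p_s^L(x)\,ds$. As $\epsilon\to0$, the difference $\operatorname{Var}(\eta_\epsilon*X^L_t(x))-a_\epsilon$ converges to a constant $c_L$, and
\[
 c_L=c_\infty+\sum_{n\in\Z^2\setminus\{0\}}G^\infty(0,2Ln)\longrightarrow c_\infty\qquad(L\to\infty).
\]
Our Wick powers are thus linear combinations, with convergent coefficients, of the homogeneous Wick powers $X^{L,k}$, whose covariance is $k!\,(G^L)^k$. It suffices to treat these.

Let $\kappa>0$ be small. For $|x|\le6$ we have $p^L_s(x)\lesssim1+s^{\kappa-1}|x|^{-2\kappa}$, uniformly in $L\ge4$. Hence, for $|t|\le1$,
\[
 0\le G^L(t,x)\lesssim|x|^{-2\kappa},\qquad0\le G^L(0,x)-G^L(t,x)\lesssim|t|^\kappa|x|^{-2\kappa}.
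\]
For $g=\zeta\,\Psi_R(x-\cdot)$ and $s,t\in[0,1]$ it follows that
\[
 \E\big[(X^{L,k}_t,g)^2\big]\lesssim R^{-2k\kappa},\qquad
 \E\big[(X^{L,k}_t-X^{L,k}_s,g)^2\big]\lesssim|t-s|^\kappa R^{-2k\kappa}.
\]
Take $\kappa<\alpha/6$. Gaussian hypercontractivity and Kolmogorov's criterion then bound all moments of the norm of $\zeta X^{L,k}$ in $C^{\kappa/4}([0,1],C^{-\alpha/2})$, uniformly in $L$. This gives continuity and the moment bound. With stationarity, it also gives tightness in $C(\R,C^{-\alpha}_\loc)$.

By tightness, it remains to prove convergence at a fixed time against a fixed $g\in C_c^\infty$. The covariance of $X^L_t(x)$ and $X_t(y)$ is
\[
 K^L(x,y)=2\int_0^\infty e^{-2s}\int_{[-L,L)^2}p^L_s(x-z)\,p_s(y-z)\,dz\,ds .
\]
Since $p_s\le p_s^L$, it is at most $G^L(0,x-y)$, and at least the same integral with $p_s$ in place of $p^L_s$. Both bounds tend to $G^\infty(0,x-y)$ for $x\ne y$. By dominated convergence,
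\begin{multline*}
 \E\big[(X^{L,k}_t-X^{\infty,k}_t,g)^2\big]\\
 =k!\iint g(x)g(y)\Big[G^L(0,x-y)^k+G^\infty(0,x-y)^k-2K^L(x,y)^k\Big]\,dx\,dy
\end{multline*}
tends to $0$ as $L\to\infty$.
\end{proof}

\end{document}
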